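\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ad}{\operatorname{ad}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}
\title[All nonlocal symmetries and conservation laws]{All nonlocal symmetries and conservation laws for the (1+1)-dimensional Sine-Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nonlocal symmetries and conservation laws of the (1+1)-dimensional Sine-Gordon (SG) equation are classified for every finite system of analytic nonlocal variables, with no restriction on the differential order or on the dependence on $x$ and $t$. All the symmetries are given by one residue formula. Every nonlocal variable is shown to be a function of the jets of the field, the spectral derivatives of the Lax eigenfunction and the potentials of the local conservation laws. The nonlocal conservation laws are then identified with the characters of an explicit Lie algebra. As applications, the series obtained by expanding the B\"acklund transformation (BT) in its parameter are proved to be independent and complete in their coverings, and the symmetries that can be localized are determined.
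\end{abstract}

\maketitle

\section{Introduction}

An integrable equation has many more symmetries and conservation laws than those built from the field and its derivatives. The additional ones depend on potentials or pseudopotentials, that is, they live in a covering of the equation \cite{KV}. Since a new covering may always bring new examples, a complete description has to deal with all coverings at once.

For the Sine-Gordon (SG) equation the local symmetries have long been understood \cite{Kumei,Olver,ZS}. Nonlocal ones are produced by dressing a loop algebra or the vector fields of the spectral parameter \cite{OS,FS}, and by linearizing a B\"acklund transformation (BT) \cite{LHC,TLL}. For the Korteweg-de Vries (KdV) equation, symmetries of these kinds were collected into four generating ones by Rasin and Schiff \cite{RS}. These works construct nonlocal symmetries and leave open whether there are others.

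The situation for conservation laws is similar. Nonlocal laws of the SG equation go back to Bianchi and were studied further in \cite{SB}. Krasil'shchik \cite{K} showed that a nontrivial finite-dimensional covering leads to at least one nontrivial nonlocal law. Concerning the coverings themselves, Igonin \cite{I} described those of the KdV and Krichever-Novikov equations by fundamental Lie algebras, which he obtained as successive central extensions of explicit algebras; see \cite{IM} for other evolution equations. For the SG equation, which is not of evolution type, Finley and McIver \cite{FM} looked for the universal covering algebra with a first order ansatz independent of $x$ and $t$. They solved the general equations of that ansatz only for one pseudopotential, and the algebras arising under further constraints remained unidentified.

In this paper we settle the three questions together for the SG equation
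\begin{equation}\label{sg}
u_{xt}=\sin u,
\end{equation}
where the mass has been scaled to one. Our starting point is the work of Tang, Liang and Lou \cite{TLL}. From the BT
\begin{equation}\label{bt}
u_x-v_x=2\la\sin\frac{u+v}2,\qquad u_t+v_t=\frac2\la\sin\frac{u-v}2
\end{equation}
and the potential
\begin{equation}\label{p}
p_x=\cos\frac{u+v}2,\qquad p_t=\frac1{\la^2}\cos\frac{u-v}2,
\end{equation}
they derived three nonlocal symmetries, the first being $e^{\la p}$, and three conservation laws, the first being \eqref{p}. Expansion in $\la$ then gave infinite series of both. We prove the following for arbitrary finite-dimensional coverings.
\begin{itemize}
\item Every nonlocal symmetry is given, in a unique way, by the residue formula \eqref{res} (Theorem~\ref{T1}). Its Virasoro part is the only obstruction to a Noether type correspondence (Theorem~\ref{T2}).
\item Every covering is a quotient of one explicit covering by a Lie algebra $\fh$, and its conservation laws are the characters of $\fh$ (Theorem~\ref{T3}).
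\item The first series of symmetries and the first series of conservation laws of \cite{TLL} are bases, modulo local objects, in the coverings where they live (Theorem~\ref{T4}).
\item The symmetries that close on finitely many nonlocal variables are determined exactly (Theorem~\ref{T5}).
\end{itemize}
The separate terms of \eqref{res} are of the known dressing type \cite{OS,FS,RS}, and the idea of describing coverings by subalgebras comes from \cite{KV,I}. What is new, to our knowledge, is the proof that nothing else exists, together with its consequences.

Section 2 introduces the nonlocal variables and two lemmas valid in every covering. The symmetries are classified in section 3, and the coverings and conservation laws in section 4. Section 5 applies the results to BT, and section 6 contains a summary.

\section{Nonlocal variables related to BT}

Put $u_k=\partial_x^ku$ and $u_{-k}=\partial_t^ku$ for $k\ge0$. The \emph{local variables} are $x$, $t$ and the $u_k$. A \emph{covering} is a system
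\begin{equation}\label{cov}
y^i_x=f^i,\qquad y^i_t=g^i,\qquad i=1,\dots,N,
\end{equation}
compatible by virtue of Eq. \eqref{sg}, where $f^i,g^i$ are complex analytic functions of $y,x,t$ and the $u_k$ with $|k|\le r$, for some $r\ge1$. Subscripts $x,t$ denote the total derivatives $D_x,D_t$. All statements are local and refer to generic points, and domains are shrunk when necessary. We write $K$ for the field of meromorphic functions, each depending on finitely many of the variables.

A covering is \emph{irreducible} if the only local solutions of $f_x=f_t=0$ are constants. Near a generic point any covering is a family of irreducible ones, namely the level sets of its first integrals (see \cite{KV,K}). So we consider irreducible coverings only. To \emph{adjoin} a solution of a further compatible system means to form the larger covering and pass to a level set. This set projects onto an open part of the original covering, and we call it an \emph{extension}.

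A \emph{nonlocal symmetry}, also called a shadow, is a solution $\sigma\in K$ of
\[
L\sigma=0,\qquad L=D_xD_t-\cos u .
\]
A \emph{conservation law} is a pair $\rho,J\in K$ with $\rho_t+J_x=0$, taken modulo the trivial pairs $(f_x,-f_t)$, $f\in K$.

Let $\delta f=df-f_x\,dx-f_t\,dt$, $\theta_k=\delta u_k$ and $\theta=\theta_0$. Denote by $M$ the $K$-span of the $\theta_k$, and by $\cC$ the span of $M$ and the $\delta y^i$. The total derivatives act on $\cC$ and commute with $\delta$. The operators annihilating $\theta$ are the left multiples of $L$. A \emph{submodule} is a $K$-subspace stable under $D_x$ and $D_t$.

The first lemma extends to coverings the classical fact that the SG equation has no characteristic integrals \cite{ZS}.

\begin{lemma}\label{L1}
{\rm(a)} $\cC$ has no nonzero submodule of finite dimension.
{\rm(b)} If $f\in K$ and $f_t=0$, then $f$ depends on $x$ alone.
\end{lemma}

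\begin{proof}
(a) For a nonzero element of $M$, $D_x$ raises the highest index if it is nonnegative, and $D_t$ lowers the lowest index if it is nonpositive. Hence a finite-dimensional submodule meets $M$ in zero and has dimension at most $N$. Let $\mathcal S$ be the largest one, with basis $\eta_i$.

The images of the $\delta\eta_i$ in $\Lambda^2(\cC/\mathcal S)$ span a finite-dimensional submodule. By the Leibniz rule, their contractions with all linear functionals span a finite-dimensional submodule of $\cC/\mathcal S$, which is zero by maximality. Thus the images vanish. Since $d\eta=\delta\eta+dx\wedge\eta_x+dt\wedge\eta_t$, the Pfaffian system $\mathcal S$ satisfies the Frobenius condition. Its first integrals obey $f_x=f_t=0$, so $\mathcal S=0$.

(b) Take a monic $\cA\in K[D_x]$ of least order such that $\mu=\cA\,\delta f\in M$. Then $\mu_t=\cA_t\,\delta f\in M$, where $\cA_t$ has lower order. Hence $\cA_t=0$ and $\mu_t=0$. Looking at the lowest index, we get $\mu=\sum_{k=1}^nc_k\theta_k$.

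Write $D_t\theta_k=b_k\theta+\sum_{j=1}^n a_{kj}\theta_j$. The row $c$ satisfies $c_t=-ca$ and $cb=0$, so it annihilates all the columns $(D_t-a)^jb$. Their entries are polynomials in $\sin u$, $\cos u$ and the derivatives of $u$. At $u\equiv0$ we have $D_t\theta_k=\theta_{k-1}$, and the first $n$ columns become the standard basis up to signs. Their determinant is therefore nonzero, and $c=0$. Now the forms $D_x^j\delta f$ span a finite-dimensional submodule, and $\delta f=0$ by (a).
\end{proof}

Next we recall the Lax pair. Let
\[
e_0=\frac12\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
e_1=\frac12\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
e_2=\frac12\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad e_\pm=e_2\mp e_0 .
\]
Then $[e_0,e_1]=e_2$, $[e_0,e_2]=-e_1$ and $[e_1,e_2]=-e_0$. With $\langle a,b\rangle=2\operatorname{tr}ab$, the $e_0$-component of $a$ is $-\langle e_0,a\rangle$. The Lax pair reads
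\begin{equation}\label{lax}
\Psi_x=U\Psi,\quad \Psi_t=V\Psi,\qquad U=u_xe_0+\la e_1,\quad V=\la^{-1}(e_1\cos u+e_2\sin u).
\end{equation}
In terms of $\varphi=(u+v)/2$ and $E=e^{\la p}$, Eqs. \eqref{bt}-\eqref{p} become
\begin{equation}\label{phi}
\varphi_x=u_x-\la\sin\varphi,\quad \varphi_t=\la^{-1}\sin(u-\varphi),\quad E_x=PE,\quad E_t=QE,
\end{equation}
where $P=\la\cos\varphi$ and $Q=\la^{-1}\cos(u-\varphi)$. They say that $\psi=E^{1/2}(\cos\frac\varphi2,\sin\frac\varphi2)^T$ solves Eq. \eqref{lax}.

The main tool is the system
\begin{equation}\label{main}
\begin{aligned}
\Theta_x-[U,\Theta]&=U', & U'&=\sigma_xe_0+\gamma\la U_\la,\\
\Theta_t-[V,\Theta]&=V', & V'&=\sigma[e_0,V]+\gamma\la V_\la ,
\end{aligned}
\end{equation}
where $\gamma$ depends on $\la$ only. It states that varying $u$ by $\sigma$ and $\la$ by $\gamma\la$ amounts to a gauge transformation. With $z=\la^2$, its solutions are
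\[
\Theta=(A+\sigma)e_0+\la^{-1}(Be_1-A_xe_2),
\]
where
\begin{gather}
A_{xx}+u_xB=z(A+\sigma),\label{s1}\\
B_x=u_xA_x+z\gamma,\qquad B_t=A\sin u-\gamma\cos u,\label{s2}\\
LA=\gamma\sin u,\qquad z(A+\sigma)_t=B\sin u+A_x\cos u.\label{s3}
\end{gather}
These five equations are invariant under the reflection
\begin{equation}\label{mirror}
(x,t,z,A,B,\sigma,\gamma)\mapsto\Big(t,x,\frac1z,A+\sigma,\frac{A_x\sin u-B\cos u}z,-\sigma,\gamma\Big).
\end{equation}
The system is called \emph{homogeneous} if $\sigma=\gamma=0$. In that case one solution is
\[
\Phi=E(e_0+e_1\sin\varphi-e_2\cos\varphi),\qquad (A,B)=(E,H),\quad H=\la E\sin\varphi .
\]
If $\det\Psi=1$ and $\psi$ is the first column of $\Psi$, then $\Phi=-\Psi e_+\Psi^{-1}$.

We now attach a formal solution $\Psi_\kappa$ of Eq. \eqref{lax} and a Lie algebra $\fg_\kappa$ to each point $\kappa$ of the Riemann sphere of $z$.

{\bf Points $\kappa\ne0,\infty$.} Fix a square root and put $\ep=\la-\sqrt\kappa$. Let $\Psi_\kappa$ be a solution with determinant one in power series of $\ep$. Its coefficients are nonlocal variables. Put $\fg_\kappa=\mathfrak{sl}_2(\C((\ep)))$.

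{\bf The point $\infty$.} The first equation of \eqref{phi} has a unique solution $\varphi=u_1/\la+\cdots$ in powers of $1/\la$, with coefficients polynomial in $u_1,u_2,\dots$. It satisfies the second equation too, because the difference of the two sides is annihilated by $D_x+P$. The series $P=\la+\sum_{j\ge1}P_j\la^{-j}$ and $Q=\sum_{j\ge1}Q_j\la^{-j}$ give the classical local conservation laws, and
\[
E=\exp\Big(\la x+\sum_{j\ge1}w_j\la^{-j}\Big),\qquad w_{j,x}=P_j,\quad w_{j,t}=Q_j .
\]
Let a check denote the substitution $\la\mapsto-\la$, which acts on $U,V$ as conjugation by $e_0$. Then $\Psi_\infty=(\psi,\,2e_0\check\psi)$ solves Eq. \eqref{lax}, so its determinant $(E\check E)^{1/2}\cos\frac12(\varphi-\check\varphi)$ has zero total derivatives. We take for the even $w_j$ the local functions that make it equal to one. Then
\[
\Psi_\infty=Te^{Se_1},\qquad S=\la x+\sum_{j\ \mathrm{odd}}w_j\la^{-j},\qquad T=1+u_1e_2/\la+\cdots,
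\]
where $T$ is local and $\check\Psi_\infty=e_0\Psi_\infty e_0^{-1}$. Put $\fg_\infty=\la\,\C((1/z))\,e_1$.

The homogeneous system now has the three solutions $(E,H)$, $(\check E,\check H)$ and
\[
(A_*,B_*)=(u_1/z+\cdots,\ 1+\cdots).
\]
The last one is local and corresponds to $\Theta=\la^{-1}Te_1T^{-1}$. The second corresponds to $\Psi_\infty e_-\Psi_\infty^{-1}$, so the relation $[e_+,e_-]=2e_1$ gives
\begin{equation}\label{wr}
E\check E_x-\check EE_x=-2\la B_*,\qquad H\check E_x-\check HE_x=-2\la zA_* .
\end{equation}

{\bf The point $0$.} Let $\bar\Psi$ be obtained from $\Psi_\infty$ by $x\leftrightarrow t$, $\la\mapsto1/\la$, with the potentials renamed $w_{-j}$. Then $\Psi_0=e^{ue_0}e_1\bar\Psi e_1^{-1}$ solves Eq. \eqref{lax}. Put $\fg_0=\la\,\C((z))\,e_1$.

In all cases $\fg_\kappa^+$ denotes the subalgebra of \emph{regular} series, those without a pole at $\kappa$. Each argument below needs only finitely many coefficients of the $\Psi_\kappa$. These are adjoined, and the others are treated as indeterminates.

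\begin{lemma}\label{L2}
Consider any covering, and let $\varphi$ be the series at $\infty$.

{\rm(a)} For large $n$, neither $P_{2n-1}$ nor the coefficient of $z^{-n}$ in $B_*$ lies in $D_xK$.

{\rm(b)} The series $1,\cos\varphi,\sin\varphi$ are linearly independent over the field generated by $K$ and $\C((1/\la))$.
\end{lemma}

\begin{proof}
(a) If $u_k$ is given weight $k$, both expressions are polynomials of weight $2n$ without linear terms. The linear parts of $\varphi$ and $A_*$ are $\sum(-1)^{k-1}u_k\la^{-k}$ and $\sum u_{2k-1}z^{-k}$. So the quadratic parts of the two expressions are
\[
-\frac12\sum_{k=1}^{2n-1}u_ku_{2n-k},\qquad \frac12\sum_{k=1}^{2n-1}(-1)^{k-1}u_ku_{2n-k}.
\]
Integration by parts reduces them to $\pm\frac12u_n^2$ and $\pm\frac{2n-1}2u_n^2$. It reduces the terms of higher degree to monomials nonlinear in their highest derivative, and by weight these involve only $u_1,\dots,u_{n-1}$. Suppose that the reduced expression equals $f_x$ and that $n>r$. Then $f$ does not involve $u_k$ for $k\ge n$. Hence $f_x$ is affine in $u_n$, a contradiction.

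(b) The coefficients of a relation $a+b\cos\varphi+c\sin\varphi=0$ are independent of $u_k$ for large $k$, while $\partial\varphi/\partial u_k\ne0$. Differentiation in $u_k$ gives first $c\cos\varphi-b\sin\varphi=0$ and then $b\cos\varphi+c\sin\varphi=0$. Thus $a=b=c=0$.
\end{proof}

\section{Nonlocal symmetries in an arbitrary covering}

Take a rational function $\gamma\in\C(z)$ and elements $\xi_\kappa\in\fg_\kappa$, all but finitely many of them regular. The series
\[
\Theta_\kappa=\Psi_\kappa\xi_\kappa\Psi_\kappa^{-1}+\gamma\la\,(\partial_\la\Psi_\kappa)\Psi_\kappa^{-1}
\]
solves Eq. \eqref{main} with $\sigma=0$. Its components $A_\kappa,B_\kappa$ are Laurent series in $z$ at $\kappa$. At $0$ and $\infty$ this is so because the exponentials cancel and $\check\Theta_\kappa=e_0\Theta_\kappa e_0^{-1}$. The reflection \eqref{mirror} interchanges the families of solutions at these two points. Define
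\begin{equation}\label{res}
\sigma(\gamma,\xi)=\sum_\kappa\res_{z=\kappa}\langle e_0,\Theta_\kappa\rangle\frac{dz}z=-\sum_\kappa\res_{z=\kappa}A_\kappa\frac{dz}z .
\end{equation}
The sum is finite and combines three known families.

{\bf Family I.} For $\gamma=0$, the elements $\xi_\infty$ and $\xi_0$ give the local symmetries $u_x$, $u_{xxx}+\frac12u_x^3,\dots$ and their counterparts in $t$.

{\bf Family II.} For $\gamma=0$ and $\kappa\ne0,\infty$, one gets squared eigenfunctions and their $\la$-derivatives. The choice $\xi_\kappa=\frac12\la\ep^{-i-1}e_+$ gives the coefficient $\sigma_{1i}$ of $\ep^i$ in $e^{\la p}$. The choice $\xi_\kappa=e_1/\ep$ gives a multiple of the second symmetry of \cite{TLL}, namely $qe^{\la p}$ with $q_x=e^{-\la p}\sin\varphi$.

{\bf Family III.} For $\xi=0$ one gets symmetries of Virasoro type. The simplest is the Lorentz boost $\sigma(1,0)=xu_x-tu_t$.

\begin{theorem}\label{T1}
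Each $\sigma(\gamma,\xi)$ is a nonlocal symmetry. Conversely, every nonlocal symmetry of Eq. \eqref{sg}, in any covering, takes the form \eqref{res} after finitely many coefficients of the $\Psi_\kappa$ are adjoined. Moreover, $\sigma(\gamma,\xi)=0$ if and only if $\gamma=0$ and all $\xi_\kappa$ are regular.
\end{theorem}

The idea is to differentiate an unknown symmetry along the symmetry $e^{\la p}$ expanded at $\la=\infty$. Let $\cM=E\,K((1/\la))$, where $E$ is now a symbol with $E_x=PE$ and $E_t=QE$. Since $P=\la+O(1/\la)$, every nonzero operator in $K[D_x]$ is invertible on $\cM$. The same holds for $D_x-C$ acting on columns, where $C$ is any square matrix over $K$.

It follows that there is a unique $K$-linear map
\[
X:\cC\to\cM,\qquad X\theta=E,
\]
commuting with $D_x$ and $D_t$. Indeed, $X$ is defined on $M$ because $LE=0$. Writing $D_x\delta y=C\delta y+\mu$ with $\mu\in M^N$, we must put $X\delta y=(D_x-C)^{-1}X\mu$. The map $XD_t-D_tX$ is $K$-linear, commutes with $D_x$ and vanishes on $M$. Its value on $\delta y$ is thus annihilated by $D_x-C$, and so it is zero. For $f\in K$ we abbreviate $X\delta f$ to $Xf$.

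The next lemma adapts the use of canonical densities as obstructions to formal symmetries \cite{MSS}.

\begin{lemma}\label{L3}
If $F\in\cM$ and $LF=0$, then $F\in\C((1/\la))\,E$.
\end{lemma}

\begin{proof}
For $F=Es$ the equation reads $s_{xt}+Ps_t+Qs_x=0$. By Lemma~\ref{L1}(b), the leading coefficient of $s$ is a function $c(x)$. It is enough to show that $c$ is constant, since we can then subtract and repeat. We may assume $s=c+O(1/\la)$.

Choose $n$ with $P_n\notin D_xK$, and adjoin $w_1,\dots,w_n$. For a function $a(x)$ put
\[
s_a=\hat E^{-1}\sum_{i\ge0}\frac{a^{(i)}(x)}{i!}\,\partial_\la^i\hat E,\qquad \hat E=e^{-\la x}E .
\]
If $a$ is a polynomial, then $Es_a=a(\partial_\la)E$ is annihilated by $L$. The same is true for any $a$, because each order in $\la$ involves only finitely many derivatives of $a$. Further,
\[
s_a=a+\sum_{j\ge1}(-ja'w_j+\cdots)\la^{-j-1},
\]
where the dots denote a polynomial in $w_1,\dots,w_{j-1}$ with coefficients depending on $x$. Removing leading terms one after another with Lemma~\ref{L1}(b), we obtain
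\[
s=\sum_{i=0}^{n+1}\la^{-i}s_{c_i}+O(\la^{-n-2}),\qquad c_0=c,
\]
for some functions $c_i(x)$. If $c'\ne0$, the coefficient of $\la^{-j-1}$ shows by induction that $w_j\in K$ for $j\le n$. This contradicts the choice of $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
By Eq. \eqref{s3} and the residue theorem,
\[
L\sigma(\gamma,\xi)=-\sin u\sum_\kappa\res_{z=\kappa}\gamma\,\frac{dz}z=0 .
\]
For the converse, let $\sigma\in K$ satisfy $L\sigma=0$.

{\bf Step 1. Variation of the spectral parameter.} Put $F=X\sigma$, so that $LF=-\sigma E\sin u$. Let $\tau^2=0$. Then $\tilde u=u+\tau\sigma$ solves Eq. \eqref{sg}, and $\tilde E=E+\tau F$ solves the equation linearized at $\tilde u$. Define $\tilde H=H+\tau H'$, with $H'\in\cM$, by $\tilde H_x=\tilde u_x\tilde E_x$. Then $\tilde H_t=\tilde E\sin\tilde u$, since both sides have the same $x$-derivative. Hence $W=\tilde E_{xx}+\tilde u_x\tilde H$ satisfies
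\[
W_t=\tilde H\sin\tilde u+\tilde E_x\cos\tilde u,\qquad W_{xt}=W\cos\tilde u .
\]
At $\tau=0$ we have $W=zE$. So Lemma~\ref{L3} gives $W-z\tilde E=2\tau z\gamma E$ for some $\gamma\in\C((1/\la))$. In particular,
\begin{equation}\label{FH}
F_{xx}+u_xH'+\sigma_xH=zF+2z\gamma E,\qquad H'_x=u_xF_x+\sigma_xE_x .
\end{equation}
We have shown that $(\tilde E,\tilde H)$ solves the homogeneous system for the field $\tilde u$ and the parameter $\la(1+\tau\gamma)$. Write its matrix form as $\Phi+\tau\Phi'$. Then $F$ is the $e_0$-component of $\Phi'$, and
\begin{equation}\label{Phi1}
\Phi'_x-[U,\Phi']=[U',\Phi],\qquad \Phi'_t-[V,\Phi']=[V',\Phi].
\end{equation}

{\bf Step 2. Rationality.} Let $\cV\subset\cM$ be the $K(\la)$-span of the three components of $\Phi$. It is stable under $D_x,D_t$ and contains $XM$. As $\cC/M$ has finite dimension, there is a monic $\cA\in K[D_x]$, say of order $n$, with $\cA\,\delta\sigma\in M$. Thus $\cA F\in\cV$.

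For any solution of $\Theta_x=[U,\Theta]$ with $e_0$-component $A$, the three quantities $D_x^j\cA A$, $j=0,1,2$, are obtained from the components of $\Theta$ by one fixed matrix $\Delta$ over $K[\la]$. We claim that $\det\Delta\ne0$. The coefficient of $z^{-j}$ in $A_*$ is $u_{2j-1}$ plus terms of lower order, so $\cA A_*\ne0$. Therefore
\[
\cA E=\la^nE(1+\cdots),\quad \cA\check E=(-\la)^n\check E(1+\cdots),\quad \cA A_*=\la^{-k}(a+\cdots)
\]
for some $k$ and some $a\ne0$. The Wronskian of these three series has the leading term $\pm2a\la^{2n-k+3}$, which proves the claim.

By Eq. \eqref{Phi1}, $\Delta\Phi'$ vanishes modulo $\cV+\gamma\cV$. Hence the components of $\Phi'$, and with them $F$ and $H'$, lie in $\cV+\gamma\cV$. Suppose that $\gamma\notin K(\la)$. Then this sum is direct by Lemma~\ref{L2}(b). Let $\gamma F_1$ and $\gamma H_1$ be the second summands of $F$ and $H'$. From $\cA F\in\cV$ we get $\cA F_1=0$, so $F_1=0$. The second equation of \eqref{FH} then gives $H_1=0$, and the first gives $2zE=0$, which is false. So $\gamma\in K(\la)$, and since $\gamma_x=\gamma_t=0$ we have $\gamma\in\C(\la)$.

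Consequently $\Phi'=R\Phi$ for an endomorphism $R$ of $\mathfrak{sl}_2$ with entries in $K(\la)$. By Eq. \eqref{Phi1} and Lemma~\ref{L2}(b),
\[
R_x-[\ad U,R]=\ad U',\qquad R_t-[\ad V,R]=\ad V' .
\]
The skew part of $R$ with respect to $\langle\,,\rangle$ has the form $\ad\Theta$, and this $\Theta$ solves Eq. \eqref{main}. Averaging $(\Theta,\gamma)$ with $(e_0\check\Theta e_0^{-1},\check\gamma)$, we obtain a solution with
\[
A,B\in K(z),\qquad \gamma\in\C(z).
\]
Its poles are constant. Indeed, at a nonconstant pole one of $D_x,D_t$ would raise the order of the pole of $\Theta$, while $U,V,U',V'$ are regular there.

{\bf Step 3. The polar parts.} For $\kappa\ne0,\infty$, the series
\[
\Psi_\kappa^{-1}\Theta\Psi_\kappa-\gamma\la\Psi_\kappa^{-1}\partial_\la\Psi_\kappa
\]
has the regular total derivatives $\sigma_x\Psi_\kappa^{-1}e_0\Psi_\kappa$ and $\sigma\Psi_\kappa^{-1}[e_0,V]\Psi_\kappa$. Its polar part $\xi_\kappa$ is therefore constant, and $\Theta-\Theta_\kappa$ is regular. Only the poles of $\Theta$ and $\gamma$ contribute.

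At $\infty$ consider $(a,b)=(A-A_\infty,B-B_\infty)$, starting with $\xi_\infty=0$. It solves Eqs. \eqref{s1}-\eqref{s3} with $\gamma=0$. If $b$ has degree $j\ge1$ in $z$, then Eq. \eqref{s1} gives $\deg a<j$, and Eq. \eqref{s2} shows that the leading coefficient of $b$ is constant. We remove it by subtracting a multiple of $z^j(A_*,B_*)$, which amounts to changing $\xi_\infty$. After finitely many steps $b=O(1)$, and Eq. \eqref{s1} yields the first of the relations
\[
A-A_\infty=-\sigma+O(1/z),\qquad A-A_0=O(z).
\]
The second follows, for a suitable $\xi_0$, by the reflection \eqref{mirror}. In view of Eq. \eqref{s1}, $\Theta-\Theta_\kappa$ is regular at these two points as well. The residue theorem for $A\,dz/z$ now gives $\sigma=\sigma(\gamma,\xi)$.

{\bf Step 4. Uniqueness.} We compute $X\sigma(\gamma,\xi)$. Rename the variables $\la,z$ in $\Theta_\kappa$ as $\mu$ and $\zeta=\mu^2$, keeping $\la,z$ for $X$. With the parameter $\mu$ and with $\sigma=E$, $\gamma=0$, Eq. \eqref{main} has the solution
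\[
\Gamma=\frac{zEe_0+\mu(He_1-E_xe_2)}{z-\zeta},
\]
which we expand at $\zeta=\kappa$. Then $X\Theta_\kappa$ and $\gamma\mu\,\partial_\mu\Gamma+[\Gamma,\Theta_\kappa]$ satisfy the same linear equations. Their difference is a homogeneous solution with coefficients in $\cM$.

This difference vanishes. For $\kappa\ne\infty$, its leading coefficient would be annihilated by the invertible operator $D_x-\ad U|_{\mu=\sqrt\kappa}$. For $\kappa=\infty$, Eqs. \eqref{s1}-\eqref{s2} show that the leading coefficient of its component $B$ would be annihilated by $D_x$. Thus
\[
XA_\kappa=\frac{2z\zeta\gamma(\zeta)}{(z-\zeta)^2}E+\frac{HA_{\kappa,x}-E_xB_\kappa}{z-\zeta}.
\]
Taking residues, we find
\begin{equation}\label{Xs}
X\sigma(\gamma,\xi)=2z\gamma'(z)E+\alpha_xH-\beta E_x,\qquad
(\alpha,\beta)=\sum_\kappa\res_{\zeta=\kappa}\frac{(A_\kappa,B_\kappa)\,d\zeta}{\zeta(\zeta-z)} .
\end{equation}
Here $-\beta$ is the sum of the polar parts of $B_\kappa/z$ at the finite points and of the polynomial part of $B_\infty/z$. The same holds for $\alpha$ and $A_\kappa$.

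If $\sigma(\gamma,\xi)=0$, then $\gamma'=\alpha_x=\beta=0$ by Lemma~\ref{L2}(b). Writing $\la\xi_\infty=c(z)e_1$, we have $B_\infty=c(z)B_*+\gamma zx+O(1)$. This must be $O(1)$, so $\gamma=0$ and $\xi_\infty$ is regular. Writing $\la\xi_0=c(z)e_1$, we have $B_0=c(z)(\cos u+O(z))$. This must be $O(z)$, so $\xi_0$ is regular. At the other points $B_\kappa$ and $A_{\kappa,x}$ are regular. By Eq. \eqref{s1} so is $A_\kappa$, and hence so is $\xi_\kappa$.

Conversely, if $\gamma=0$ and all $\xi_\kappa$ are regular, then $A_\infty=O(1/z)$, $A_0=O(z)$, and every residue in \eqref{res} vanishes.
\end{proof}

\section{Conservation laws and coverings related to the symmetries}

To pass from conservation laws to symmetries we use the equations
\begin{equation}\label{eta}
\eta_x=\sigma\theta_x,\qquad \eta_t=\sigma_t\theta,\qquad \eta\in\cC .
\end{equation}
For a given symmetry $\sigma$ they have at most one solution, by Lemma~\ref{L1}(a). We call it $\eta_\sigma$. If $\eta_\sigma\in M$, the first equation excludes all $\theta_k$ with $k\ge1$ and the second excludes all those with $k\le0$. Thus
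\begin{equation}\label{notM}
\eta_\sigma\in M\quad\text{implies}\quad\sigma=0 .
\end{equation}

The following lemma is the usual integration by parts. Applied to $\eta=\delta y$, where $y$ is the potential of a conservation law, it gives the characteristic of that law.

\begin{lemma}\label{L4}
If $\eta\in\cC$ and $\eta_x,\eta_t\in M$, then $\eta\equiv\eta_\sigma\pmod M$ for some nonlocal symmetry $\sigma$.
\end{lemma}

\begin{proof}
Write $\eta_x=\mathcal P\theta$ and $\eta_t=\mathcal Q\theta$ with $\mathcal P,\mathcal Q\in K[D_x,D_t]$. Then, as operators,
\[
D_t\mathcal P-D_x\mathcal Q=(\sigma+D_t\mathcal N_1-D_x\mathcal N_2)L
\]
for some $\sigma\in K$ and some operators $\mathcal N_1,\mathcal N_2$. After subtracting $\mathcal N_1L$ from $\mathcal P$ and $\mathcal N_2L$ from $\mathcal Q$, the right side is $\sigma L$. The adjoint of this identity, applied to $1$, gives $L\sigma=0$. It follows that $D_t(\mathcal P-\sigma D_x)=D_x(\mathcal Q-\sigma_t)$. Writing all coefficients on the right, we see that $\mathcal P-\sigma D_x=D_x\mathcal R$ and $\mathcal Q-\sigma_t=D_t\mathcal R$ for an operator $\mathcal R$. Then $\eta-\mathcal R\theta=\eta_\sigma$.
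\end{proof}

One more variable is needed, namely the potential $w_0$ of the Lorentz conservation law,
\[
w_{0,x}=\tfrac12xu_x^2-t\cos u,\qquad w_{0,t}=\tfrac12tu_t^2-x\cos u .
\]

\begin{theorem}\label{T2}
For $\sigma=\sigma(\gamma,\xi)$, Eqs. \eqref{eta} are solvable in some covering if and only if $\gamma$ is constant. In that case
\begin{equation}\label{etaf}
\eta_\sigma=\gamma\,(\delta w_0-tu_t\theta)+\sum_\kappa\res_{z=\kappa}\langle\xi_\kappa,\Psi_\kappa^{-1}\delta\Psi_\kappa\rangle\frac{dz}z .
\end{equation}
\end{theorem}

\begin{proof}
The form $\delta w_0-tu_t\theta$ solves Eq. \eqref{eta} for $\sigma=xu_x-tu_t$. Eq. \eqref{lax} gives
\begin{equation}\label{mc}
(\Psi^{-1}\delta\Psi)_x=\Psi^{-1}e_0\Psi\,\theta_x,\qquad(\Psi^{-1}\delta\Psi)_t=(\Psi^{-1}e_0\Psi)_t\,\theta .
\end{equation}
Together these prove \eqref{etaf} for constant $\gamma$.

Conversely, Eq. \eqref{eta} implies $(\delta\eta)_x=\delta\sigma\wedge\theta_x$. Since $E\check E$ is a local series, the rule
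\[
\omega_1\wedge\omega_2\mapsto X\omega_1\,\check X\omega_2-\check X\omega_1\,X\omega_2
\]
defines a map $\Lambda^2\cC\to K((1/\la))$ commuting with $D_x$. By Eqs. \eqref{Xs} and \eqref{wr}, it sends $\delta\sigma\wedge\theta_x$ to $-2\la z(2\gamma'B_*+\alpha_xA_*)$. Hence $2\gamma'B_*+\alpha_xA_*$ is a total $x$-derivative in $K((1/\la))$.

On the other hand, Eqs. \eqref{s1}-\eqref{s2} give
\[
D_x(B_\kappa B_*+A_{\kappa,x}A_{*,x}-\zeta A_\kappa A_*)=\zeta\gamma(\zeta)B_*-(\zeta-z)A_{\kappa,x}A_* .
\]
Divide by $\zeta(\zeta-z)^2$ and sum the residues at the points $\zeta=\kappa$. This shows that $\gamma'B_*+\alpha_xA_*$ is also a total $x$-derivative. The difference $\gamma'(z)B_*$ is then one as well, and Lemma~\ref{L2}(a) forces $\gamma'=0$.
\end{proof}

Let $\cU$ be the infinite covering whose variables are the coefficients of $\Psi_\kappa$ for all $\kappa\ne0,\infty$, the $w_j$ for odd $j$ of both signs, and $w_0$. The Lie algebra
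\[
\ff=\C\oplus\prod_\kappa\fg_\kappa^+
\]
acts on $\cU$. An element $Z=(c,(Z_\kappa))$ annihilates the local variables, and
\[
Zw_0=c,\qquad Z\Psi_\kappa=\Psi_\kappa Z_\kappa .
\]
At $0$ and $\infty$ this is a translation of the $w_j$. The action commutes with $D_x$ and $D_t$.

Keeping $w_0$, finitely many other $w_j$ and finitely many truncated $\Psi_\kappa$, we obtain a \emph{finite part} $\cU_G$. Its fibre $G$ is a product of copies of $\C$ and of groups $SL_2(\C[\ep]/\ep^n)$, on which $\ff$ acts by the left invariant vector fields. A subspace of $\ff$ is called \emph{open} if it contains the kernel of one of the maps $\ff\to\operatorname{Lie}G$. For an open subalgebra $\fh$, the $\fh$-invariant functions define a covering $\cU/\fh$ with $N=\dim\ff/\fh$. A \emph{character} of $\fh$ is a linear functional vanishing on $[\fh,\fh]$ and on an open subspace.

\begin{theorem}\label{T3}
{\rm(a)} Every $\cU_G$ is irreducible. Every irreducible covering of Eq. \eqref{sg} is locally isomorphic to $\cU/\fh$ for an open subalgebra $\fh\subset\ff$.

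{\rm(b)} The space of conservation laws of $\cU/\fh$ is isomorphic to the space of characters of $\fh$. The law belonging to $\chi$ is $(\rho,J)=(f_x,-f_t)$, where $f$ is a function on $\cU$ with $Zf=\chi(Z)$ for all $Z\in\fh$.

{\rm(c)} The nonlocal symmetries in $\cU/\fh$ are the $\sigma(\gamma,\xi)$ for which
\begin{equation}\label{nabla}
\nabla Z_\kappa:=\gamma\la\,\partial_\la Z_\kappa+[Z_\kappa,\xi_\kappa]
\end{equation}
is regular for all $Z\in\fh$ and all $\kappa$.
\end{theorem}

\begin{proof}
(a) Adjoin the variables of $\cU_G$. Modulo $M$, the components of the Maurer-Cartan form of $G$ are forms \eqref{etaf}, and the corresponding symmetries are linearly independent by Theorem~\ref{T1}. The total derivatives of these forms lie in $M$. Take a shortest $K$-linear relation among them modulo $M$, with one coefficient equal to one. Differentiation shows that all its coefficients are constant, which contradicts \eqref{notM}. So the coordinates of $G$ and the local variables are functionally independent on the level set, and $\cU_G$ is irreducible.

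Now take any covering \eqref{cov}. Modulo $M$ we have $D_x\delta y\equiv C\delta y$ and $D_t\delta y\equiv C'\delta y$, and the system $Y_x=CY$, $Y_t=C'Y$ is compatible. Adjoin an invertible matrix solution $Y$. Lemma~\ref{L4} applies to the components of $Y^{-1}\delta y$. By Theorems~\ref{T1} and~\ref{T2}, in a further extension they are congruent modulo $M$ to forms \eqref{etaf}. Hence the $dy^i$ are combinations of the differentials of the local variables and of the coordinates of some $G$. In other words, the $y^i$ are functions on $\cU_G$.

The vector fields along $G$ that annihilate all $y^i$ form a distribution stable under $D_x$ and $D_t$. Write a basis of it in reduced echelon form with respect to a basis of $\operatorname{Lie}G$. By stability, its coefficients have zero total derivatives and are constant. The distribution is thus spanned by the subalgebra of $\operatorname{Lie}G$ that annihilates $y$. Its inverse image in $\ff$ is the required $\fh$.

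(b) Given a conservation law, adjoin its potential $f$. By the argument in (a), $f$ is a function on $\cU$. For $Z\in\fh$, the function $Zf$ has zero total derivatives, so it is a constant $\chi(Z)$. Clearly $\chi$ is a character. It vanishes exactly when $f$ is $\fh$-invariant, that is, when the law is trivial.

Conversely, a character descends to a subalgebra of some $\operatorname{Lie}G$. As it vanishes on commutators, the system $Zf=\chi(Z)$ is locally solvable on $G$ by the Frobenius theorem. The functions $f_x$ and $f_t$ are $\fh$-invariant and give the desired law.

(c) The definition of $\Theta_\kappa$ gives $Z\sigma(\gamma,\xi)=\sigma(0,\nabla Z)$. It remains to apply Theorem~\ref{T1}.
\end{proof}

In particular, every nonlocal conservation law has its potential in $\cU$. The procedure of adjoining a potential and searching for new laws therefore never leads outside $\cU$. For $\fh=\ff$ one recovers the local symmetries, which are spanned by Family I and the boost, and the local conservation laws, whose potentials are the $w_j$.

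\section{Completeness and localization of the series related to BT}

Fix $\la_0\ne0$ and expand $v=\sum v_i\ep^i$, $p=\sum p_i\ep^i$ and $e^{\la p}=\sum\sigma_{1i}\ep^i$, where $\ep=\la-\la_0$. For $n\ge1$, let $\mathcal B_n$ be the covering with the variables $v_0,\dots,v_{n-1}$. Let $\mathcal B'_n$ contain $p_0,\dots,p_{n-1}$ in addition.

\begin{theorem}\label{T4}
The following holds modulo local symmetries and local conservation laws.

{\rm(a)} $\mathcal B_n$ has no nonlocal symmetries. The $n$ pairs $(p_{i,x},-p_{i,t})$, $0\le i<n$, form a basis of its conservation laws.

{\rm(b)} The functions $\sigma_{10},\dots,\sigma_{1,n-1}$ form a basis of the nonlocal symmetries in $\mathcal B'_n$. The space of its conservation laws has dimension $2n$.
\end{theorem}

\begin{proof}
Let $\kappa=\la_0^2$ and $\cO=\C[[\ep]]$. The variables of $\mathcal B'_n$ describe the first column of $\Psi_\kappa$ modulo $\ep^n$, and those of $\mathcal B_n$ describe the line it spans. So the two subalgebras contain all factors of $\ff$ except the one at $\kappa$, where they equal
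\[
\fh_\kappa=\cO e_++\cO e_1+\ep^n\cO e_-,\qquad \fh'_\kappa=\cO e_++\ep^n\cO e_1+\ep^n\cO e_- .
\]
We have
\[
[\fh_\kappa,\fh_\kappa]=\fh'_\kappa,\qquad[\fh'_\kappa,\fh'_\kappa]=\ep^n\cO e_++\ep^n\cO e_1+\ep^{2n}\cO e_- ,
\]
of codimensions $n$ and $2n$ in $\fh_\kappa$ and $\fh'_\kappa$. The other factors $\mathfrak{sl}_2(\cO)$ have no nonzero characters, and the abelian factors give the local laws. This proves the two dimension counts. By Theorem~\ref{T3}(a), the $v_i$, the $p_i$ and the potentials $w_j$ of $\cU$ are functionally independent. Hence the $n$ laws in (a) are independent modulo local ones.

For the symmetries we use Theorem~\ref{T3}(c). At the points other than $\kappa$, it requires $\gamma$ to be regular, and also $\xi$ to be regular away from $0$ and $\infty$. At $\kappa$, the element $Z_\kappa=e_+$ gives $\xi_\kappa\equiv c(\ep)e_+$ modulo regular series. Next, $\ep e_+$ shows that $\gamma$ is regular, and hence constant. Finally, $\ep^ne_-$ shows that $c$ has a pole of order at most $n$. This leaves exactly the symmetries listed in (b). In case (a), the further element $e_1$ makes $c$ regular.
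\end{proof}

For $n=1$, the two laws in (b) are
\[
\rho_\pm=e^{\pm\la p}\sin\frac{u+v}2,\qquad J_\pm=\mp\frac1{\la^2}e^{\pm\la p}\sin\frac{u-v}2 .
\]
Their potentials are $-E\varphi_\la$ and $-\psi^T\psi'/(\la E)$, where $\psi,\psi'$ are the columns of $\Psi$. The first character is zero on $e_+$ and nonzero on $\ep e_-$, while the second is nonzero on $e_+$. The density $\rho_-$ is proportional to that of the second law in \cite{TLL}.

To use a nonlocal symmetry for reductions, one first localizes it \cite{LHC}, and this was proposed for the SG equation at the end of \cite{TLL}. We call $\sigma$ \emph{localizable} if some irreducible covering carries a vector field that annihilates $x,t$, commutes with $D_x,D_t$ and sends $u$ to $\sigma$.

\begin{theorem}\label{T5}
The symmetry $\sigma(\gamma,\xi)$ is localizable if and only if either it is local, or $\gamma=0$ and each $\xi_\kappa$ with $\kappa\ne0,\infty$ is nilpotent up to a regular summand. In the latter case it is a linear combination of members of Family I and of symmetries $\sigma_{1i}$, taken at finitely many values $\la_0$ with distinct squares and with one formal solution $(v,p)$ at each value.
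\end{theorem}

\begin{proof}
Let $\sigma$ live in $\cU/\fh$, and let $\Theta$ be the rational solution of Step 2 over this covering. Define a vector field $Y$ on $\cU$ by $Yx=Yt=0$, by prolonging $Yu=\sigma$ to the $u_k$, and by
\[
\Psi_\kappa^{-1}\,Y\Psi_\kappa=\Psi_\kappa^{-1}(\Theta-\Theta_\kappa)\Psi_\kappa .
\]
At $0$ and $\infty$ only the $e_1$-component is used, and it defines the $Yw_j$. The formula makes sense because $\Theta-\Theta_\kappa$ is regular. By Eqs. \eqref{main} and \eqref{mc}, it is compatible with $D_x,D_t$. For $Yw_0$ we take a potential of the law $(Yw_{0,x},-Yw_{0,t})$, which exists in $\cU$ by Theorem~\ref{T3}.

Adding an element of $\ff$ to $Y$ changes the $\xi_\kappa$ by arbitrary regular series. For $Z\in\fh$ we have $Z\Theta=0$, and therefore
\begin{equation}\label{comm}
[Z,Y]\Psi_\kappa=-\Psi_\kappa\nabla Z_\kappa .
\end{equation}
The field $[Z,Y]$ annihilates the local variables and sends $w_0$ to a constant, so it belongs to $\ff$.

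\emph{Sufficiency.} A local symmetry needs no covering. Let $\gamma=0$ and let the $\xi_\kappa$, $\kappa\ne0,\infty$, be nilpotent. Consider the $Z\in\ff$ for which $\nabla^kZ_\kappa$ is regular for all $k$ and $\kappa$. They form a $\nabla$-stable subalgebra $\fh$, which is open because $\nabla^3=0$. The symmetry lives in $\cU/\fh$, and $[\fh,Y]\subset\fh$ by Eq. \eqref{comm}. Hence $Y$ descends to $\cU/\fh$.

\emph{Necessity.} Let $Y_0$ be a localization on $\cU/\fh$. On the functions of this covering, $Y-Y_0=\sum c_aZ_a$, where the $Z_a$ form a basis of a complement of $\fh$. The $c_a$ are constant, since all these fields commute with $D_x,D_t$. After changing $\xi$ by regular series, we may thus assume that $Y$ restricts to $Y_0$. Then $[\fh,Y]\subset\fh$. By Eq. \eqref{comm}, the projection $\fh_\kappa\subset\fg_\kappa^+$ of $\fh$ is stable under $\nabla$. It also contains every series vanishing to sufficiently high order.

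First we show that $\gamma$ has no pole. Put $\mathcal D=\gamma\la\partial_\la$. At a pole $\kappa=0$ or $\infty$, the operator $\nabla=\mathcal D$ lowers the order of every nonzero odd series, so its iterates leave $\fg_\kappa^+$. At any other pole, of order $d$, choose $n$ not divisible by $d+1$ with $\ep^n\fg_\kappa^+\subset\fh_\kappa$. Both $\nabla$ and multiplication by $\ep^n$ preserve $\fh_\kappa$. So do their iterated commutators, which include the multiplications by $\mathcal D^k\ep^n$. These functions have order $n-k(d+1)$, which is impossible for large $k$. Thus $\gamma$ is constant.

Let $\gamma\ne0$ and $\kappa\ne0,\infty$. Put $s=\gamma^{-1}\log(\la/\sqrt\kappa)$, so that $\mathcal Ds=1$. For $Z\in\fh_\kappa$, the series $\pi Z=\sum_k(-s)^k\nabla^kZ/k!$ is regular and annihilated by $\nabla$, and $Z=\sum_ks^k\pi(\nabla^kZ)/k!$. Hence $\fg_\kappa$ has a basis $Z_1,Z_2,Z_3$ over $\C((\ep))$ consisting of regular series with $\nabla Z_i=0$. Their Gram matrix is constant and invertible, so they form a basis of $\fg_\kappa^+$ over $\cO$. Since $[Z_i,\xi_\kappa]=-\mathcal DZ_i$ is regular, $\xi_\kappa$ is regular. Therefore $\sigma$ is local.

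Let $\gamma=0$ and suppose that $\xi_\kappa$ has a pole, $\kappa\ne0,\infty$. The identity $\nabla^3=-4(\det\xi_\kappa)\nabla$ and the stability of $\fh_\kappa$ show that $\det\xi_\kappa$ is regular. Choose a constant nilpotent matrix $e$ such that $\operatorname{tr}\xi_\kappa e$ has a pole. Then $\xi_\kappa+e\det\xi_\kappa/\operatorname{tr}\xi_\kappa e$ has determinant zero and differs from $\xi_\kappa$ by a regular series.

Finally, a nilpotent $\xi_\kappa$ is conjugate to $c(\ep)e_+$ by an element of $SL_2(\cO)$, which can be absorbed into $\Psi_\kappa$. Its contribution to \eqref{res} is then a combination of the $\sigma_{1i}$.
\end{proof}

For example, the determinant of $e_1/\ep$ plus any regular series has a double pole. Hence the second symmetry $qe^{\la p}$ of \cite{TLL} cannot be localized in any irreducible covering with finitely many variables.

\section{Summary and discussions}

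The symmetry $e^{\la p}$, expanded at $\la=\infty$, lifts to every finite-dimensional covering of the SG equation. This forces an arbitrary nonlocal symmetry to act on the Lax pair rationally in $\la$, and the residue formula \eqref{res} follows. Among the resulting symmetries, exactly those with constant $\gamma$ correspond to differentials of nonlocal variables. In this way all coverings and all their conservation laws are obtained from the Lie algebra $\ff$, which is a direct product of algebras $\mathfrak{sl}_2(\C[[\ep]])$ and an abelian algebra. The expansions of BT give bases in their own coverings, and they account for all localizable symmetries that are not local.

The results concern analytic coverings near generic points. They apply to real analytic coverings after complexification, and to reducible coverings on each level set. Theorems~\ref{T1} and~\ref{T3} also describe the symmetries and the potentials in any infinite tower of finite-dimensional coverings, since each function belongs to a finite stage. Smooth coverings, infinite-dimensional coverings that are not such towers, and vector fields that move the first integrals of a reducible covering have not been considered. It would be natural to extend the method to the affine Toda equations, where coinciding exponents of the formal symmetries require a replacement for Lemma~\ref{L3}.

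\begin{thebibliography}{99}
\bibitem{KV} I. S. Krasil'shchik and A. M. Vinogradov, Nonlocal trends in the geometry of differential equations: symmetries, conservation laws, and B\"acklund transformations, Acta Appl. Math. 15 (1989) 161--209.
\bibitem{Kumei} S. Kumei, Invariance transformations, invariance group transformations, and invariance groups of the sine-Gordon equations, J. Math. Phys. 16 (1975) 2461.
\bibitem{Olver} P. J. Olver, Evolution equations possessing infinitely many symmetries, J. Math. Phys. 18 (1977) 1212.
\bibitem{ZS} A. V. Zhiber and A. B. Shabat, Klein-Gordon equations with a nontrivial group, Sov. Phys. Dokl. 24 (1979) 607.
\bibitem{OS} A. Yu. Orlov and E. I. Schulman, Additional symmetries for integrable equations and conformal algebra representation, Lett. Math. Phys. 12 (1986) 171.
\bibitem{FS} D. Fioravanti and M. Stanishkov, Hidden Virasoro symmetry of (soliton solutions of) the Sine Gordon theory, arXiv:hep-th/0005158; Hidden local, quasi-local and non-local symmetries in integrable systems, arXiv:hep-th/0001151.
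\bibitem{LHC} S. Y. Lou, X. R. Hu and Y. Chen, Nonlocal symmetries related to B\"acklund transformation and their applications, J. Phys. A 45 (2012) 155209.
\bibitem{TLL} X. Y. Tang, Z. F. Liang and S. Y. Lou, Infinitely many nonlocal symmetries and conservation laws for the (1+1)-dimensional Sine-Gordon equation, arXiv:1308.3018.
\bibitem{RS} A. G. Rasin and J. Schiff, Four symmetries of the KdV equation, arXiv:2108.01550.
\bibitem{SB} R. Sasaki and R. K. Bullough, Geometric theory of local and non-local conservation laws for the sine-Gordon equation, Proc. R. Soc. Lond. A 376 (1981) 401.
\bibitem{K} I. Krasil'shchik, Nonlocal conservation laws of PDEs possessing differential coverings, arXiv:2009.09489.
\bibitem{I} S. Igonin, Coverings and fundamental algebras for partial differential equations, arXiv:nlin/0301042.
\bibitem{IM} S. Igonin and G. Manno, On Lie algebras responsible for zero-curvature representations and B\"acklund transformations of (1+1)-dimensional scalar evolution PDEs, arXiv:1804.04652.
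\bibitem{FM} J. D. Finley III and J. K. McIver, Infinite-dimensional Estabrook-Wahlquist prolongations for the sine-Gordon equation, arXiv:solv-int/9506002.
\bibitem{MSS} A. V. Mikhailov, A. B. Shabat and V. V. Sokolov, The symmetry approach to classification of integrable equations, in: What is Integrability?, Springer, 1991, 115--184.
\end{thebibliography}

\end{document}
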